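\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\rr{\mathbb{R}}
\newcommand\dv{\operatorname{div}}
\newcommand\II{\mathrm{II}}
\newcommand\av[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Positive mass stability for graphs]{An elementary proof of positive mass stability for graphical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Lee proved that asymptotically flat graphs in $\rr^{n+1}$ with nonnegative scalar curvature and mass tending to zero converge as currents to a hyperplane, after a vertical normalization. We give a short proof based on the divergence theorem and the Euclidean isoperimetric inequality. A single vector field with nonnegative divergence takes the place of the Minkowski inequality, and no maximum principle for the scalar curvature operator is needed. The proof also dispenses with the hypothesis that the level sets be strictly mean-convex and outward-minimizing.
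\end{abstract}
\maketitle

\section{Introduction}

By the positive mass theorem, Euclidean space is the unique minimizer of the mass among complete asymptotically flat manifolds with nonnegative scalar curvature. The stability problem asks in what sense a manifold of small mass must resemble this minimizer. Since a long thin well costs almost no mass, only weak notions of closeness can be expected.

D.~Lee and C.~Sormani \cite{LS} obtained intrinsic flat stability under spherical symmetry. For graphs in $\rr^{n+1}$, positivity of the mass is due to G.~Lam \cite{Lam}, rigidity to L.-H.~Huang and D.~Wu \cite{HW1}, and stability in the flat topology to Huang and Lee \cite{HL}. The last result underlies the intrinsic flat theorems of \cite{HLS,HLP}, and its method has been carried over to other settings \cite{CP,ACM}. For general manifolds, measured Gromov--Hausdorff stability after excision was proved by C.~Dong and A.~Song \cite{DS} in dimension three, and by G.~Wang and Y.~Zhang in all dimensions in the preprint \cite{WZ}. Those results are intrinsic and do not locate a graph in $\rr^{n+1}$.

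The purpose of this paper is to give a simpler proof of the theorem of Huang and Lee. The terminology is recalled in Section \ref{background}.

\begin{theorem}\label{th:main}
Let $n\ge3$, and let $M_i\subset\rr^{n+1}$ be $C^{n+1}$ asymptotically flat graphs with nonnegative scalar curvature, each entire or with minimal boundary. Normalize them as in \cite{HL}, so that the mean curvature vector points upward and the height $h_0$ of Definition \ref{de:h0} is zero. If $n=3$ or $4$, suppose also that they are uniformly $(r_0,\gamma,\alpha)$-asymptotically Schwarzschild for one triple with $\alpha<0$.

If the masses tend to zero, then $M_i\to\{x^{n+1}=0\}$ weakly as currents.
\end{theorem}

This is \cite[Theorem 1.1]{HL} without its assumption that almost every level set is strictly mean-convex and outward-minimizing. Theorem \ref{th:flat} gives a quantitative version with the same rates as in \cite{HL}.

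The proof in \cite{HL} rests on the sharp Minkowski inequality for outward-minimizing hypersurfaces. That inequality is proved by weak inverse mean curvature flow (G.~Huisken; A.~Freire and F.~Schwartz \cite{FS}) or by nonlinear potential theory \cite{AFM}; see \cite{LL} for recent work on surfaces. Huang and Lee also use Lam's Penrose inequality and a comparison principle for rough solutions of an ODE. In dimensions $3$ and $4$ they add a barrier argument, based on the strong maximum principle for the scalar curvature operator \cite{HW2}. We need none of these.

Our argument runs as follows. Write $\sigma=|Df|/\sqrt{1+|Df|^2}$ for the sine of the angle of inclination of the graph of $f$. The Gauss equation implies
\begin{equation}\label{eq:key}
\dv\Big(\sigma^q\frac{Df}{|Df|}\Big)\ge0,\qquad q=\frac{2(n-1)}{n-2}.
\end{equation}
The flux of this field through a level set is therefore at most its flux at infinity, which gives
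\[
\int_{\{f=h\}}\sigma^q\le\omega_{n-1}(2m)^{\frac{n-1}{n-2}}.
\]
The flux at infinity is read off in a few lines when $n=3$ or $4$. For $n\ge5$, where no rate of decay is assumed, this takes about a page and is the longest step. The bound says that a level set of large area has small average slope. By the isoperimetric inequality the sublevel sets then grow quickly, and this bounds $\inf_{|x|\ge r}f$ for every $r$. For $n\ge5$ we let $r\to\infty$. For $n=3$ or $4$ the infimum is within $2\gamma r^\alpha$ of $\sup_{|x|\le r}f$, so no barrier is required.

Inequality \eqref{eq:key} is the analogue for graphs of the observation of N.~Trudinger and X.-J.~Wang \cite[Lemma 4.2]{TW} that $2$-convex functions are $(q+1)$-subharmonic. The pointwise estimate behind it is a rearrangement of \cite[Theorem 2.2]{HW1}. Monotone level set integrals for Hessian equations appear in \cite{MZ,X}, and the passage from a flux bound to a height bound is the classical symmetrization method of G.~Talenti \cite{T}. From \cite{HL} we keep the plan of treating the parts above and below $h_0$ separately, and the choice of currents in Section \ref{flat-norm}.

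\section{Background on graphs of nonnegative scalar curvature}\label{background}

Throughout, $n\ge3$, $q=2(n-1)/(n-2)$, $\omega=\omega_{n-1}$ is the area of the unit sphere in $\rr^n$, and $B_r=\{x\in\rr^n:|x|<r\}$.

\begin{definition}
Let $\Omega\subset\rr^n$ be a bounded open set with connected complement, let $f\in C^{n+1}(\rr^n\setminus\overline\Omega)\cap C^0(\rr^n\setminus\Omega)$, and let $M$ be its graph. We call $M$ \emph{asymptotically flat} if, as $|x|\to\infty$, $Df$ tends to zero and $f$ has a limit $h_\infty\in[-\infty,\infty]$. It is \emph{entire} if $\Omega=\emptyset$. It has \emph{minimal boundary} if $f$ is constant on each component of $\partial\Omega$ and $|Df|\to\infty$ at $\partial\Omega$.\footnote{The graph is understood to be a hypersurface with boundary, regular up to the boundary, as in \cite[Theorem 3]{HW2}, on which \cite{HL} relies.}
\end{definition}

We extend $f$ continuously to $\rr^n$ by a constant on each component of $\Omega$. Outside $\overline\Omega$ we set
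\[
\sigma=\frac{|Df|}{\sqrt{1+|Df|^2}},\qquad \nu=\frac{Df}{|Df|},\qquad H=\dv\nu,
\]
so that $H$ is the mean curvature of the level sets in $\rr^n$. At critical points and on $\overline\Omega$ we put $\nu=0$ and $H=0$.

By an identity of R.~Reilly \cite{R} (see also \cite{Lam}), the scalar curvature of $M$ is
\begin{equation}\label{eq:reilly}
R=\dv X,\qquad X=\frac{(\Delta f)Df-(D^2f)Df}{1+|Df|^2}.
\end{equation}

\begin{definition}[\cite{Lam}]
The \emph{mass} of $M$ is
\[
m=\frac1{2(n-1)\omega}\lim_{r\to\infty}\int_{\partial B_r}X\cdot\frac{x}{|x|}.
\]
We write $\ell=(2m)^{1/(n-2)}$ for the corresponding Schwarzschild radius.
\end{definition}

\begin{example}\label{ex:S}
The Schwarzschild graph of mass $m>0$ is the graph of $S_m(|x|)$, where
\[
S_m(r)=\int_\ell^r\big((s/\ell)^{n-2}-1\big)^{-1/2}\,ds.
\]
Here $\sigma^2=(\ell/|x|)^{n-2}$, so $\sigma^q\nu=\ell^{n-1}x/|x|^n$. As $r\to\infty$, we have $S_m(r)\sim\sqrt{8mr}$ for $n=3$ and $S_m(r)\sim\sqrt{2m}\log r$ for $n=4$.
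\end{example}

\begin{definition}[\cite{HL}]
The graph is \emph{uniformly $(r_0,\gamma,\alpha)$-asymptotically Schwarzschild} if, for some constant $\Lambda$,
\begin{equation}\label{eq:AS}
|f(x)-\Lambda-S_m(|x|)|\le\gamma|x|^\alpha\qquad\text{whenever }|x|>r_0.
\end{equation}
\end{definition}

For the rest of the paper, $M$ is an asymptotically flat graph, entire or with minimal boundary, with $R\ge0$, with $0<m<\infty$, and with nonnegative mean curvature for the upward normal. If $n=3$ or $4$, we also assume \eqref{eq:AS} with $\alpha<0$.

Positive mass and upward mean curvature are part of the definition of $h_0$ in \cite{HL}, and they cost no generality. Indeed, Huang and Wu \cite{HW1,HW2} showed that on such a graph $R\ge0$ prevents the mean curvature from changing sign, and that the mass is positive unless the graph is a hyperplane. We make no other use of these facts.

The next two statements are essentially contained in \cite{HW1,Lam}. We include the short proofs.

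\begin{lemma}\label{le:gauss}
Wherever $Df\ne0$, we have $H\ge0$ and $\sigma H+q\,\partial_\nu\sigma\ge0$.
\end{lemma}
\begin{proof}
Take an orthonormal frame of $M$ with $e_1=(\nu,|Df|)/\sqrt{1+|Df|^2}$ and with $e_2,\dots,e_n$ tangent to the level set. The second fundamental form $\II=D^2f/\sqrt{1+|Df|^2}$ satisfies $\II_{11}=\partial_\nu\sigma$ and $\sum_{j\ge2}\II_{jj}=\sigma H$. By the Gauss equation and the Cauchy--Schwarz inequality,
\[
0\le R\le(\sigma H+\partial_\nu\sigma)^2-(\partial_\nu\sigma)^2-\frac{(\sigma H)^2}{n-1}
=\frac2q\,\sigma H\,(\sigma H+q\,\partial_\nu\sigma).
\]
So $\sigma H$ and $\sigma H+q\,\partial_\nu\sigma$ do not have opposite signs. The mean curvature $\sigma H+\partial_\nu\sigma$ of $M$ is nonnegative and is a combination of them with the positive weights $1-1/q$ and $1/q$. Hence neither is negative.
\end{proof}

For $h<h_\infty$ the set $\Omega_h=\{f<h\}$ is bounded. We call $h\in(\inf f,h_\infty)$ \emph{regular} if it is neither a critical value nor one of the finitely many values of $f$ on $\overline\Omega$. By Sard's theorem almost every $h$ in this interval is regular, and then $\Sigma_h=\partial\Omega_h$ is a closed hypersurface.

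\begin{corollary}\label{co:basic}
The function $f$ increases away from $\partial\Omega$, and $\sup_{B_r}f=\max_{\partial B_r}f$ for every $r$. In particular $f\le h_\infty$, with strict inequality on $\overline\Omega$. For every regular $h$,
\begin{equation}\label{eq:lam}
\int_{\Sigma_h}\sigma^2H\le(n-1)\,\omega\,\ell^{n-2}.
\end{equation}
\end{corollary}
\begin{proof}
On a compact component of a level set along which $Df\neq0$, the vector $\nu$ is the outer normal. Otherwise $H$ would be negative at the point farthest from the origin. Since $M$ is vertical along its boundary, such components foliate a collar of $\partial\Omega$, and the first claim follows. If $\sup_{B_r}f>\max_{\partial B_r}f$, then for almost every $h$ between these numbers $\nu$ would point inward on an outermost boundary component of $B_r\cap\{f>h\}$. This proves the second claim.

For \eqref{eq:lam}, note that $X\cdot\nu=\sigma^2H\ge0$. Integrate \eqref{eq:reilly} over $B_r\setminus\Omega_h$, with the remaining components of $\Omega$ and thin collars around them removed. Discard the nonnegative flux out of the collars and let $r\to\infty$.
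\end{proof}

\section{Flux estimates}

The following is the integrated form of \eqref{eq:key}, with a general weight.

\begin{lemma}\label{le:div}
Let $\Psi$ be a continuous, piecewise $C^1$, nondecreasing function on $[0,1]$ with $\Psi(0)=0$. Let $W\subset\rr^n$ be a bounded open set whose boundary is $C^1$ and disjoint from $\overline\Omega$, with outer normal $\eta$. Then
\[
\int_{\partial W}\Psi(\sigma)\,\nu\cdot\eta\ \ge\ \Psi(1)\,|W\cap\partial\Omega|+\int_W\Big(\Psi(\sigma)-\frac{\sigma\Psi'(\sigma)}q\Big)H\,dx.
\]
\end{lemma}
\begin{proof}
The field $\Psi(\sigma)\nu$ is a Lipschitz function of $Df/\sqrt{1+|Df|^2}$, so it is locally Lipschitz outside $\overline\Omega$. It vanishes on the critical set, hence so does its divergence, almost everywhere. At almost every other point, Lemma \ref{le:gauss} gives
\[
\dv(\Psi\nu)=\Psi H+\Psi'\,\partial_\nu\sigma\ge(\Psi-\sigma\Psi'/q)H.
\]
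The right side is bounded on $W$, because $\sigma H$ is a partial trace of $\II$. Apply the divergence theorem to $W$ with $\Omega$ and a collar removed, and shrink the collar. On $\partial\Omega$, $\sigma$ tends to $1$ and $\nu$ tends to the outer normal of $\Omega$.
\end{proof}

For regular $h$, define the \emph{flux}
\[
E(h)=\int_{\Sigma_h}\sigma^q.
\]
When $\Psi=\sigma^q$ the last integral in Lemma \ref{le:div} vanishes. Thus $E$ is nondecreasing, and $E(h)\ge|\partial\Omega|$ for $h$ close to $h_\infty$.

Define the area radius $a(h)$ and the volume radius $b(h)$ by $|\Sigma_h|=|\partial B_a|$ and $|\Omega_h|=|B_b|$. The isoperimetric inequality says that $b\le a$. Write $\av{\,\cdot\,}$ for the average over $\Sigma_h$. At regular values, the coarea formula gives $b^{n-1}b'=a^{n-1}\av{|Df|^{-1}}$, and therefore
\begin{equation}\label{eq:growth}
b'(h)\ge\av{|Df|^{-1}}.
\end{equation}
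We may integrate such lower bounds across critical values, because the increment of a nondecreasing function is at least the integral of its derivative.

\begin{theorem}\label{th:flux}
For every regular $h$ we have $E(h)\le\omega\ell^{n-1}$. Consequently $|\partial\Omega|\le\omega\ell^{n-1}$.
\end{theorem}

The second assertion is the Penrose inequality for $M$. Both are equalities for the Schwarzschild graph.

\begin{proof}[Proof for $n=3,4$]
Write $\sigma^q\nu=Y(Df)$. The map $Y$ is the gradient of a radial convex function on $\rr^n$, so $(Y(\xi)-Y(\zeta))\cdot(\xi-\zeta)\ge0$ for all $\xi,\zeta$.

Let $m'>m$, with Schwarzschild radius $\ell'$, and put $w=S_{m'}(|x|)$. By \eqref{eq:AS} and Example \ref{ex:S}, $w-f\to\infty$ at infinity. Fix $r>\ell'$ with $\overline{\Omega}_h\cup\overline\Omega\subset B_r$, and a regular value $c>\max_{\partial B_r}(w-f)$ of $w-f$. The set $W=B_r\cup\{w-f<c\}$ is bounded, and its outer normal $\eta$ is a positive multiple of $Dw-Df$. Lemma \ref{le:div} on $W\setminus\overline\Omega_h$ now gives
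\[
E(h)\le\int_{\partial W}Y(Df)\cdot\eta\le\int_{\partial W}Y(Dw)\cdot\eta=\omega(\ell')^{n-1},
\]
since $Y(Dw)=(\ell')^{n-1}x/|x|^n$. Let $m'\to m$.
\end{proof}

\begin{proof}[Proof for $n\ge5$]
Rescale so that $\ell=1$, and put $\kappa=(n-4)/2>0$. Note that $3/q-1=\kappa/(n-1)$, so $q<3$.

\emph{Step 1: $h_\infty$ is finite.} Suppose not, so that $\Sigma_h$ encloses any given ball once $h$ is large. The field $Z=|x|^{5/4-n}x$ has tangential divergence at least $\frac14|x|^{5/4-n}$ along any hypersurface. Radial projection onto the unit sphere gives $\int_{\Sigma_h}|x|^{1-n}\ge\omega$. Hence, by the divergence theorem on $\Sigma_h$,
\[
\int_{\Sigma_h}H|Z|\ge\frac14\int_{\Sigma_h}|x|^{1/4}\,|x|^{1-n}\longrightarrow\infty\qquad\text{as }h\to\infty.
\]
Now $|Z|\le\sigma^2+|Z|^{3/2}/\sigma$, and $\sigma\ge|Df|/2$ far out. So \eqref{eq:lam} forces $\int_{\Sigma_h}H|Z|^{3/2}/|Df|\to\infty$, and the coarea formula yields
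\[
\int_{|x|>1}H|Z|^{3/2}\,dx=\infty.
\]
On the other hand, Lemma \ref{le:div} with $\Psi=\min(1,\sigma/\epsilon)$ and $\epsilon\to0$ shows that $\int_{B_r}H\,dx\le\omega r^{n-1}$ for large $r$. Since $n\ge5$, we have $|Z|^{3/2}\le|x|^{1-n-1/8}$ for $|x|>1$. Summing over dyadic annuli shows that the integral is finite, a contradiction.

\emph{Step 2: decay of $\int_{\Sigma_h}\sigma^3$.} For $\delta>0$ the set $\overline\Omega\cup\{\sigma\ge\delta\}$ is compact and contains no maximum point of $f$. Hence $\max_{\Sigma_h}\sigma\to0$ as $h\to h_\infty$. Apply Lemma \ref{le:div} with $\Psi=(\sigma^3-\epsilon\sigma^q)_+$ and $W=\{h<f<h'\}$, where the regular value $h'$ is so close to $h_\infty$ that $\Psi(\sigma)=0$ on $\Sigma_{h'}$. Where $\Psi>0$ we have $\sigma\Psi'/q-\Psi=\frac{\kappa}{n-1}\sigma^3$. Using $\sigma\le|Df|$, the coarea formula and \eqref{eq:lam}, we obtain
\[
\int_{\Sigma_h}\Psi(\sigma)\le\frac{\kappa}{n-1}\int_{W\setminus\overline\Omega}\sigma^2H\,|Df|\,dx\le\omega\kappa\,(h_\infty-h).
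\]
Let $\epsilon\to0$. Label the level sets by the variable $r$ defined by $\kappa(h_\infty-h)=r^{-\kappa}$, which in the Schwarzschild case is asymptotic to their radius. The estimate becomes
\begin{equation}\label{eq:cubic}
\av{\sigma^3}\le r^{-\kappa}a^{1-n}.
\end{equation}

\emph{Step 3: the flux at infinity.} By H\"older's inequality and \eqref{eq:cubic},
\[
E\le\omega a^{n-1}\av{\sigma^3}^{q/3}\le\omega\,(a/r)^{\kappa q/3}.
\]
As $E$ is nondecreasing, it suffices to show that $\liminf a/r\le1$ as $r\to\infty$ through regular levels. Put $p=(n-1)/3>1$. Since $dh/dr=r^{-\kappa-1}$ and $|Df|=(1+o(1))\sigma$ uniformly on $\Sigma_h$, Jensen's inequality together with \eqref{eq:growth} and \eqref{eq:cubic} gives
\begin{equation}\label{eq:ab}
\frac{db}{dr}\ge(1-o(1))\,r^{-\kappa-1}\av{\sigma^3}^{-1/3}\ge(1-o(1))\Big(\frac ar\Big)^p.
\end{equation}
Divide by $b^p$, use $a\ge b$, and integrate from $r$ to $\infty$. The result is $b^{1-p}\ge(1-o(1))r^{1-p}$, that is, $\limsup b/r\le1$. If $\liminf a/r$ were greater than $1$, then integrating \eqref{eq:ab} directly would give $\liminf b/r>1$. This completes the proof.
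\end{proof}

\section{Bounds on the height}

\begin{definition}[\cite{HL}]\label{de:h0}
Let $h_0$ be the supremum of those $h<h_\infty$ for which $\Omega_h$ has perimeter at most $2\omega\ell^{n-1}=2\omega(2m)^{\frac{n-1}{n-2}}$.
\end{definition}

The set $\{f<h_0\}$ is an increasing union of sets with perimeter at most $2\omega\ell^{n-1}$. By the isoperimetric inequality,
\begin{equation}\label{eq:below}
|\{f<h_0\}|\le|B_{2\ell}|.
\end{equation}
In particular $h_0<\infty$; also $h_0\ge\inf f>-\infty$. To bound $f$ from above we use the function
\[
G(r)=4\int_0^r\min\Big(1,\frac\ell s\Big)^{\frac{n-2}2}ds\ \le\
\begin{cases}
8\sqrt{\ell r}&\text{for }n=3,\\
4\ell\,\big(1+\log^+(r/\ell)\big)&\text{for }n=4,\\
12\ell&\text{for }n\ge5.
\end{cases}
\]

\begin{theorem}\label{th:height}
For every $r>0$ we have $\inf_{|x|\ge r}f\le h_0+G(r)$.
\end{theorem}
\begin{proof}
Let $h>h_0$ be regular, so that $a^{n-1}>2\ell^{n-1}$, and put $u=(\ell/a)^{(n-2)/2}$. Then $u^2<2^{-1/2}<3/4$. By Theorem \ref{th:flux},
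\[
\av\sigma\le\av{\sigma^q}^{1/q}\le u.
\]
We have $|Df|^{-1}=\sqrt{1-\sigma^2}/\sigma\ge\sigma^{-1}-\sigma$, and the last expression is convex and decreasing in $\sigma$. So \eqref{eq:growth} and Jensen's inequality give
\[
b'(h)\ge u^{-1}-u\ge\frac1{4u}.
\]
Since $a\ge\max(\ell,b)$, we also have $G'(b)\ge4u$. Thus $(G\circ b)'\ge1$ almost everywhere on $(h_0,h_\infty)$, and $h-h_0\le G(b(h))$ on this interval. If $h<\inf_{|x|\ge r}f$, then $\Omega_h\subset B_r$ and so $b(h)\le r$. The theorem follows.
\end{proof}

\begin{corollary}\label{co:sup}
If $n\ge5$, then $f\le h_0+12\ell$ on $\rr^n$. If $n=3$ or $4$ and $r>\max(r_0,\ell)$, then $f\le h_0+G(r)+2\gamma r^\alpha$ on $B_r$.
\end{corollary}
\begin{proof}
For $n\ge5$, let $r\to\infty$ in Theorem \ref{th:height} and recall that $f\le h_\infty$. For $n=3$ or $4$, the function $S_m(s)-\gamma s^\alpha$ is increasing because $\alpha<0$. By Corollary \ref{co:basic} and \eqref{eq:AS},
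\[
\sup_{B_r}f=\max_{\partial B_r}f\le\Lambda+S_m(r)+\gamma r^\alpha\le\inf_{|x|\ge r}f+2\gamma r^\alpha.
\]
Now apply Theorem \ref{th:height}.
\end{proof}

\begin{remark}
This treatment of dimensions $3$ and $4$ can also be combined with the method of \cite{HL}. Assume their hypothesis on the level sets and quote the Minkowski inequality $\int_{\Sigma_h}H\ge(n-1)\omega a^{n-2}$. If averages are weighted by $H$, then \eqref{eq:lam} gives $\av\sigma\le u$, and the first variation of area gives $a'\ge\av{|Df|^{-1}}$. The outward-minimizing property makes $a$ nondecreasing and at most $r$ when $\Omega_h\subset B_r$. So the proof of Theorem \ref{th:height} goes through with $a$ in place of $b$, and Corollary \ref{co:sup} follows as before.
\end{remark}

\section{Convergence to a hyperplane}\label{flat-norm}

For $n$-currents $T_1,T_2$ and an open set $U\subset\rr^{n+1}$, the \emph{flat distance} $d_{F_U}(T_1,T_2)$ is the infimum of $\mathbf M_U(A)+\mathbf M_U(B)$ over all decompositions $T_1-T_2=A+\partial B$ in $U$. Here $\mathbf M_U$ is the mass of a current in $U$. Graphs are oriented upward.

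\begin{theorem}\label{th:flat}
Let $U\subset\rr^{n+1}$ be a ball of radius $\rho$, and let $\Pi=\{x^{n+1}=h_0\}$. Then
\[
d_{F_U}(M,\Pi)\le c(n)\big[(1+\rho)\,\ell^n+\rho^n\delta\big].
\]
Here $\delta=12\ell$ if $n\ge5$. If $n=3$ or $4$, then $\delta=G(r)+2\gamma r^\alpha$ for any $r>\max(r_0,\ell)$ such that $U\subset B_r\times\rr$.
\end{theorem}
\begin{proof}
Let $A$ be the graph of the extended function $f$ over $\Omega$, so that $M+A$ is a graph over all of $\rr^n$. Then $M+A-\Pi=\partial B$, where $B$ is the region between $M+A$ and $\Pi$, with opposite orientations on the two sides of $\Pi$.

Since $A$ is horizontal, Theorem \ref{th:flux} and the isoperimetric inequality give $\mathbf M_U(A)\le|\Omega|\le|B_\ell|$. The part of $B\cap U$ below $\Pi$ has volume at most $2\rho|B_{2\ell}|$ by \eqref{eq:below}. The part above $\Pi$ has volume at most $\delta|B_\rho|$ by Corollary \ref{co:sup}. Add the three bounds.
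\end{proof}

\begin{remark}
For $n\ge5$ this is the estimate in \cite{HL}. For $n=3$ or $4$ and $U$ centered on the vertical axis, take $r=\rho+r_0+\ell+m^{-1/(1-2\alpha)}$ or $r=\rho+r_0+\ell+m^{1/(2\alpha)}$, respectively. We recover the rates found there:
\[
\delta\le C(r_0,\gamma,\alpha)
\begin{cases}
m^{\frac{-\alpha}{1-2\alpha}}+m+\sqrt{m\rho}&\text{for }n=3,\\
\sqrt m\,(1+|\log m|+|\log\rho|)&\text{for }n=4.
\end{cases}
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Here $\Pi=\{x^{n+1}=0\}$ and $\ell_i\to0$. Fix a ball $U$. If $n\ge5$, Theorem \ref{th:flat} gives $d_{F_U}(M_i,\Pi)\to0$ at once. If $n=3$ or $4$, then $G(r)\to0$ as $\ell\to0$ for each fixed $r$. Hence
\[
\limsup_{i\to\infty}d_{F_U}(M_i,\Pi)\le2c(n)\rho^n\gamma r^\alpha
\]
for all large $r$, and letting $r\to\infty$ gives the same conclusion. Finally, for any smooth $n$-form $\phi$ with compact support in $U$,
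\[
|(M_i-\Pi)(\phi)|\le d_{F_U}(M_i,\Pi)\,\max(\|\phi\|_\infty,\|d\phi\|_\infty)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo, and L.~Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

\bibitem{ACM} A.~Alaee, A.~J. Cabrera Pacheco, and S.~McCormick, \emph{Stability of a quasi-local positive mass theorem for graphical hypersurfaces of Euclidean space}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3535--3555.

\bibitem{CP} A.~J. Cabrera Pacheco, \emph{On the stability of the positive mass theorem for asymptotically hyperbolic graphs}, arXiv:1803.01899.

\bibitem{DS} C.~Dong and A.~Song, \emph{Stability of Euclidean 3-space for the positive mass theorem}, Invent. Math. \textbf{239} (2025), 287--319.

\bibitem{FS} A.~Freire and F.~Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations \textbf{39} (2014), 98--119.

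\bibitem{HL} L.-H. Huang and D.~A. Lee, \emph{Stability of the positive mass theorem for graphical hypersurfaces of Euclidean space}, Comm. Math. Phys. \textbf{337} (2015), 151--169; arXiv:1405.0640.

\bibitem{HLP} L.-H. Huang, D.~A. Lee, and R.~Perales, \emph{Intrinsic flat convergence of points and applications to stability of the positive mass theorem}, arXiv:2010.07885.

\bibitem{HLS} L.-H. Huang, D.~A. Lee, and C.~Sormani, \emph{Intrinsic flat stability of the positive mass theorem for graphical hypersurfaces of Euclidean space}, J. Reine Angew. Math. \textbf{727} (2017), 269--299.

\bibitem{HW1} L.-H. Huang and D.~Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. \textbf{95} (2013), 249--278.

\bibitem{HW2} L.-H. Huang and D.~Wu, \emph{The equality case of the Penrose inequality for asymptotically flat graphs}, Trans. Amer. Math. Soc. \textbf{367} (2015), 31--47.

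\bibitem{Lam} M.-K.~G. Lam, \emph{The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.

\bibitem{LS} D.~A. Lee and C.~Sormani, \emph{Stability of the positive mass theorem for rotationally symmetric Riemannian manifolds}, J. Reine Angew. Math. \textbf{686} (2014), 187--220.

\bibitem{LL} J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{MZ} X.-N. Ma and D.~Zhang, \emph{The exterior Dirichlet problem for the homogeneous $k$-Hessian equation}, arXiv:2207.13504.

\bibitem{R} R.~C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{T} G.~Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 159--184.

\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. (2) \textbf{150} (1999), 579--604.

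\bibitem{WZ} G.~Wang and Y.~Zhang, \emph{Stability of the Riemannian positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem{X} L.~Xiao, \emph{Generalized Minkowski inequality via degenerate Hessian equations on exterior domains}, arXiv:2207.05673.

\end{thebibliography}

\end{document}
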